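\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\boldsymbol\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[A short proof of generic finiteness for planar vortices]
{A short proof of generic finiteness of rotating relative equilibria of $N$ planar vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

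\begin{document}
\begin{abstract}
Xue proved that $N$ planar point vortices have at most $N^{2N}$ rotating
relative equilibria up to similarity, provided the circulations avoid an
explicit finite union of quadrics. We give a short proof without algebraic
curves or residues. An elementary balance law for clusters shows that the
complex solutions have bounded shapes. They are therefore finite in number,
and B\'ezout's inequality gives the count. The proof also shrinks the
exceptional set: the integer coefficients of the quadrics, which range up to
$2N^{2N}$ in Xue's theorem, can be taken in $\{-1,0,1\}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $N\ge2$ labeled point vortices have circulations
$\G=(\Gamma_1,\ldots,\Gamma_N)\in(\R^*)^N$ and pairwise distinct positions
$q_1,\ldots,q_N\in\R^2$. They form a \emph{rotating relative equilibrium} when
\begin{equation}\label{eq:physical}
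 \lambda(q_i-c)=\sum_{j\ne i}\Gamma_j\frac{q_i-q_j}{|q_i-q_j|^2},
 \qquad 1\le i\le N,
\end{equation}
for some center $c\in\R^2$ and some real $\lambda\ne0$ of either sign.
Two configurations are \emph{similar} if one is carried to the other by a
translation, a rotation in $SO(2)$ and a positive dilation.

To an integer vector $k=(k_{ij})_{i<j}$ and an integer $K\ge1$ we attach
\[
 Q_k(\G)=\sum_{i<j}k_{ij}\Gamma_i\Gamma_j,\qquad
 \E_{N,K}=\bigcup_{\substack{k\in\Z^{\binom N2}\\ 0<\max|k_{ij}|\le K}}
 \{\G\in\C^N:Q_k(\G)=0\}.
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $K\ge1$. If $\G\in(\R^*)^N\setminus\E_{N,K}$, then there are
at most $N^{2N}$ similarity classes of rotating relative equilibria, whether
or not $\sum_i\Gamma_i$ vanishes.

The excluded set $\E_{N,K}$ is a proper algebraic subset of $\C^N$ defined
over $\Q$. Its Zariski-open complement meets each orthant
\[
 \mathcal O_\varepsilon=\{\G\in\R^N:\varepsilon_1\Gamma_1>0,\ldots,
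 \varepsilon_N\Gamma_N>0\},\qquad \varepsilon\in\{1,-1\}^N,
\]
in a nonempty set that is open, dense and of full Lebesgue measure in
$\mathcal O_\varepsilon$.
\end{theorem}

\begin{corollary}[Vanishing total circulation]\label{cor:zero}
On the hyperplane $H=\{\G\in\C^N:\sum_i\Gamma_i=0\}$, the set $\E_{N,K}$ cuts
out a proper algebraic subset. Thus the bound $N^{2N}$ holds for
Zariski-generic real circulations in $H$. Whenever
$H\cap\mathcal O_\varepsilon$ is nonempty, its points outside $\E_{N,K}$ form
a relatively open dense subset of full $(N-1)$-dimensional measure.
\end{corollary}

For $K=2N^{2N}$ these statements are Theorem~1.1 and Corollary~1.2 of Xue
\cite{Xue}. The strongest case is $K=1$, where the only requirement is that
different sets of pairs have different sums of the products
$\Gamma_i\Gamma_j$. For example, $\Gamma_i=\pm2^{2^i}$ qualifies with any
signs. Some requirement is needed, because Roberts's construction gives a
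continuum of relative equilibria for $\G=(2,2,2,2,-1)$; see
\cite{Roberts1999,YuZhu}.

\subsection{Literature review}
The question is the vortex analogue of Smale's sixth problem \cite{Smale}.
O'Neil \cite{ONeil} began the systematic counting of stationary vortex
configurations. Finiteness for four vortices is due to Hampton and Moeckel
\cite{HM} and Yu \cite{Yu}. Yu and Zhu \cite{YuZhu} treated five vortices
outside an exceptional set of codimension two.

The closest work is \cite{Xue}, which contains the only earlier proof for
all $N$ that we know. It passes a projective curve through a nonisolated
complex solution, normalizes the curve, and shows that some squared distance
is nonconstant on it. A residue at a pole of that function gives a relation
$Q_k(\G)=0$. A further argument bounds $k$ through the degree of the curve.
We replace all of these steps by one lemma of linear algebra
(Lemma~\ref{lem:balance}) and a rescaling. Algebraic geometry enters only in
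the final count, through the theorems of Chevalley and B\'ezout.

Several ingredients are borrowed. The normalization of
Section~\ref{sec:normal} and the B\'ezout count are those of \cite{Xue}.
Deducing finiteness from boundedness, by studying sequences of complex
solutions that escape to infinity, is the strategy of Albouy and Kaloshin
\cite{AK}, adapted to vortices in \cite{Yu,YuZhu}. Testing the equations
against the dilation of a cluster is how Roberts proves Shub's lemma for
vortices \cite[Section~2.3]{Roberts2018}. Liu and Liu \cite{LiuLiu} also sum
the equations over clusters in each of the two complex coordinates, in their
proof of generic finiteness for the Newtonian problem by valuations on a
curve. To our knowledge, the identity of Lemma~\ref{lem:balance}, which links
the clusters of one coordinate to those of the other, is new. It makes any
classification of the escaping sequences unnecessary.

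\section{A complex normalization}\label{sec:normal}

For $x\in\C^N$ write $x_{ij}=x_i-x_j$. Given $\G\in(\C^*)^N$, a
\emph{solution} is a pair $(z,w)\in\C^N\times\C^N$ with $z_{ij}w_{ij}\ne0$
for all $i\ne j$ and
\begin{equation}\label{eq:complex}
 z_i=\sum_{j\ne i}\frac{\Gamma_j}{w_{ij}},\qquad
 w_i=\sum_{j\ne i}\frac{\Gamma_j}{z_{ij}},\qquad 1\le i\le N.
\end{equation}
If $(z,w)$ is a solution, so is $(z/t,tw)$ for every $t\in\C^*$. Let $X_{\G}$
be the set of solutions with $z_{21}=1$.

\begin{lemma}\label{lem:injection}
For $\G\in(\R^*)^N$, the similarity classes of rotating relative equilibria
inject into $X_{\G}$.
\end{lemma}

\begin{proof}
Choose a configuration $q$ in each class, with $c$ and $\lambda$ as in
\eqref{eq:physical}. Identify $\R^2$ with $\C$ and put $\zeta_i=q_i-c$. Then
$\lambda\zeta_i=\sum_{j\ne i}\Gamma_j/\overline{\zeta_{ij}}$. These equations
and their conjugates say that $(\zeta,\lambda\overline\zeta)$ is a solution.
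Rescaling by $t=\zeta_{21}$ gives a point of $X_{\G}$ whose first component
$\zeta/\zeta_{21}$ is similar to $q$. So different classes give different
points.
\end{proof}

\section{Boundedness and the B\'ezout count}

Fix $\G\in(\C^*)^N$ and consider the bilinear form
$\langle x,y\rangle=\sum_i\Gamma_ix_iy_i$ on $\C^N$. Let $(z,w)$ be a
solution. Substituting \eqref{eq:complex} and combining the terms $(i,j)$ and
$(j,i)$ gives, for all $x,y\in\C^N$,
\begin{equation}\label{eq:pairing}
 \langle x,w\rangle=\sum_{i<j}\Gamma_i\Gamma_j\frac{x_{ij}}{z_{ij}},
 \qquad
 \langle z,y\rangle=\sum_{i<j}\Gamma_i\Gamma_j\frac{y_{ij}}{w_{ij}}.
\end{equation}
Below, $ij$ denotes an unordered pair of distinct indices and $\one_S$ the
indicator vector of a set $S$. We omit the index of a sequence from the
notation.

\subsection{Boundedness by a balance of clusters}

\begin{lemma}[Balance law]\label{lem:balance}
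Consider a sequence of solutions along which each $|z_{ij}|$ and each
$|w_{ij}|$ tends either to $0$ or to $\infty$. Put
\[
 I=\{ij:|z_{ij}|\to\infty\},\qquad J=\{ij:w_{ij}\to0\}.
\]
Then
\[
 \sum_{ij\in I}\Gamma_i\Gamma_j=\sum_{ij\in J}\Gamma_i\Gamma_j.
\]
\end{lemma}

\begin{proof}
The condition $w_i-w_j\to0$ is an equivalence relation on the indices. Call
its classes \emph{clusters}, and let $V$ be the subspace of vectors
$x\in\C^N$ satisfying
\begin{equation}\label{eq:V}
 x_{ij}=0\quad(ij\notin I),\qquad
 \langle x,\one_C\rangle=0\quad(C\text{ a cluster}).
\end{equation}
Evaluated at $x=z$, all these linear forms tend to $0$. For the first family
this is the hypothesis, and for the second \eqref{eq:pairing} gives
\[
 \langle z,\one_C\rangle
 =\sum_{i\in C,\ j\notin C}\frac{\Gamma_i\Gamma_j}{w_{ij}}\longrightarrow0.
\]
The forms in \eqref{eq:V} do not vary along the sequence, and they span the
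dual of $\C^N/V$. Hence the class of $z$ in $\C^N/V$ tends to $0$, and we may
write
\[
 z=x+\xi,\qquad x\in V,\qquad \xi\to0.
\]

Next, fix an index $r(C)$ in each cluster $C$ and put $y_i=w_i-w_{r(C)}$ for
$i\in C$. Then $y\to0$. The vector $w-y$ is a linear combination of the
$\one_C$, so $\langle x,w-y\rangle=0$. Therefore
\begin{equation}\label{eq:two-ways}
 \langle x,w\rangle=\langle x,y\rangle
 =\langle z,y\rangle-\langle\xi,y\rangle
 =\langle z,y\rangle+o(1).
\end{equation}

Expand both ends of \eqref{eq:two-ways} by \eqref{eq:pairing}. The ratio
$x_{ij}/z_{ij}=1-\xi_{ij}/z_{ij}$ tends to $1$ for $ij\in I$, and it equals
$0$ for $ij\notin I$. The ratio $y_{ij}/w_{ij}$ equals $1$ for $ij\in J$, and
it tends to $0$ for $ij\notin J$. The limit of \eqref{eq:two-ways} is thus
the asserted identity.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $\G\notin\E_{N,1}$, then each difference $z_{m1}$ is bounded on $X_{\G}$.
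\end{proposition}

\begin{proof}
Otherwise there are an index $m\ge3$ and a sequence in $X_{\G}$ along which
$R=|z_{m1}|>1$ tends to $\infty$. Pass to a subsequence on which all the
ratios
\[
 \frac{\log|z_{ij}|}{\log R},\qquad -\frac{\log|w_{ij}|}{\log R}
\]
converge in $[-\infty,\infty]$. Choose $\theta\in(0,1)$ different from these
finitely many limits, and replace $(z,w)$ by the solution
$(R^{-\theta}z,R^{\theta}w)$. Every $|z_{ij}|$ and every $|w_{ij}|$ now tends
to $0$ or to $\infty$. Lemma~\ref{lem:balance} gives
\[
 Q_k(\G)=0,\qquad k=\one_I-\one_J\in\{-1,0,1\}^{\binom N2}.
\]

It remains to see that $I\ne J$. After the rescaling,
$|z_{21}|=R^{-\theta}\to0$ and $|z_{m1}|=R^{1-\theta}\to\infty$, so also
$|z_{m2}|\to\infty$. Thus $I$ contains $\{1,m\}$ and $\{2,m\}$ but not
$\{1,2\}$. This is impossible for $J$, because $w_{21}=w_{m1}-w_{m2}$.
Hence $k\ne0$ and $\G\in\E_{N,1}$, a contradiction.
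\end{proof}

\begin{remark}
The following comparison is not used in the proof, but it explains the
smaller coefficients. Suppose that a sequence of solutions has
$|z_{ij}|=R^{\alpha_{ij}+o(1)}$ and $|w_{ij}|=R^{\beta_{ij}+o(1)}$, with
$R\to\infty$ and finite exponents. For all but finitely many real $\theta$,
the balance law gives
\[
 \sum_{\alpha_{ij}>\theta}\Gamma_i\Gamma_j
 -\sum_{-\beta_{ij}>\theta}\Gamma_i\Gamma_j=0.
\]
Integrating in $\theta$ yields
$\sum_{i<j}(\alpha_{ij}+\beta_{ij})\Gamma_i\Gamma_j=0$, which is the residue
relation of \cite{Xue}. Using a single value of $\theta$ removes the need to
bound the exponents, or even to know that they are rational.
\end{remark}

\subsection{Counting the solutions}

We use two classical facts.
\begin{itemize}
\item \emph{Chevalley's theorem} \cite[Theorem~3.16]{Harris}. If
$X\subset\C^n$ is a Zariski-open subset of an algebraic set and $f$ is a
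polynomial, then $f(X)$ is constructible, that is, finite or cofinite in
$\C$. In particular, $f(X)$ is finite if it is bounded.
\item \emph{B\'ezout's inequality} \cite[Example~12.3.1]{Fulton}; see also
\cite{Heintz}. The common zero set in $\C^n$ of polynomials of degrees
$d_1,\ldots,d_r\ge1$ has at most $d_1\cdots d_r$ irreducible components.
\end{itemize}

\begin{corollary}\label{cor:count}
If $\G\in(\C^*)^N\setminus\E_{N,1}$, then $\#X_{\G}\le N^{2N}$.
\end{corollary}

\begin{proof}
Multiply the two equations with index $i$ in \eqref{eq:complex} by
$\prod_{j\ne i}w_{ij}$ and $\prod_{j\ne i}z_{ij}$, respectively. This gives
$2N$ polynomial equations of degree $N$. Together with the linear equation
$z_{21}=1$, they define an algebraic set $Y\subset\C^{2N}$, and $X_{\G}$ is
the Zariski-open subset of $Y$ where $\prod_{i<j}z_{ij}w_{ij}\ne0$.

By Proposition~\ref{prop:bounded} and Chevalley's theorem, each $z_{m1}$
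takes finitely many values on $X_{\G}$. These differences determine all the
$z_{ij}$. By \eqref{eq:complex} they then determine $w$, and $w$ determines
$z$. So $X_{\G}$ is finite. Since it is also Zariski-open in $Y$, each of its
points is an irreducible component of $Y$. By B\'ezout's inequality, $Y$ has
at most $N^{2N}$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:zero}]
Since $\E_{N,1}\subset\E_{N,K}$, the bound $N^{2N}$ follows from
Lemma~\ref{lem:injection} and Corollary~\ref{cor:count}. Neither places any
condition on $\sum_i\Gamma_i$ beyond $\G\notin\E_{N,1}$.

The set $\E_{N,K}$ is the zero set of the product $P$ of the finitely many
$Q_k$ that define it, and $P$ has integer coefficients. If
$e_1,\ldots,e_N$ is the standard basis, then $e_i-e_j\in H$ and
$Q_k(e_i-e_j)=-k_{ij}$ for $i<j$. So no factor of $P$ vanishes identically on
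$H$, and hence neither does $P$. Therefore $\E_{N,K}$ is proper in $\C^N$ and
$H\cap\E_{N,K}$ is proper in $H$. Finally, $P$ is a nonzero real polynomial
both on $\R^N$ and on $H\cap\R^N\cong\R^{N-1}$. In each of these spaces its
zeros form a closed set of measure zero, which gives the remaining assertions
about the open subsets $\mathcal O_\varepsilon$ and
$H\cap\mathcal O_\varepsilon$.
\end{proof}

\end{document}
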